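\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[One-bit compressed sensing with restricted isometry matrices]{One-bit compressed sensing with Fourier and other restricted isometry matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study memoryless one-bit compressed sensing with an arbitrary matrix that has bounded entries and the classical restricted isometry property. With log-uniform random thresholds, a linear program recovers a fixed $s$-sparse vector to accuracy $\delta$ from $m\sim\delta^{-1}s$ bits, and all $s$-sparse vectors from $m\sim\min\{\delta^{-3}s,\delta^{-1}s^2\}$ bits, up to logarithmic factors. Recovery is stable and tolerates noise and bit flips. For each such matrix with well-conditioned rows, we also identify the smallest uniform error that any thresholds and any decoder can achieve. It follows that both bounds on $m$ are optimal up to logarithmic factors for partial Fourier and Hadamard matrices. In particular, these matrices attain the Gaussian error rate $s/m$ for each sparse vector, but cannot attain it uniformly.
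\end{abstract}
\maketitle

\section{Introduction}

Classical compressed sensing rests on a single condition on the measurement matrix, the restricted isometry property (RIP). Once the RIP has been verified for an ensemble, be it Fourier samples, random convolutions or time-frequency shifts, recovery guarantees follow. No such principle has been available when each measurement is reduced to one bit, that is, for the model
\begin{equation}\label{eq:model}
y=q(x):=\sign(Ax+\tau).
\end{equation}
Here $A\in\R^{m\times N}$ has rows $a_1,\dots,a_m$, the thresholds $\tau\in\R^m$ are chosen in advance, and $x$ is a sparse vector with $\|x\|_2\le R$.

Dirksen, Jung and Rauhut \cite{DJR} gave the first guarantees for \eqref{eq:model} with a structured matrix, by proving an $\ell_1/\ell_2$-RIP for partial Gaussian circulant matrices. Their result, like the later one in \cite{DMcirc}, depends on the fact that a random convolution spreads the energy of every sparse vector evenly over the measurements. The central example of compressed sensing, the partial Fourier matrix, does not do this. If its entries have size one, then the measurements of a typical $s$-sparse unit vector have size one. Those of a Dirac comb have size $\sqrt s$ on a fraction $1/s$ of the rows and vanish elsewhere. Thus the $\ell_1/\ell_2$-RIP fails. We will also see that Gaussian or uniform thresholds of any width need about $s^{3/2}$ Hadamard measurements.

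In this paper we show that the classical RIP is nevertheless sufficient, provided that no row of $A$ is too large. For this introduction, suppose that $|A_{ij}|\le K$ and set $\kappa=K\sqrt s$. We draw the thresholds independently from the density
\begin{equation}\label{eq:dither}
p(t)=\frac{1}{2L(R+|t|)},\qquad |t|\le 10\kappa R,\qquad L=\log(1+10\kappa),
\end{equation}
which gives comparable mass to all dyadic scales between $R$ and $\kappa R$. We reconstruct by the linear program
\begin{equation}\label{eq:BP}\tag{BP}
\min_{z\in\R^N}\|z\|_1\qquad\text{s.t.}\qquad y_i(\ip{a_i}{z}+\tau_i)\ge0,\quad i=1,\dots,m.
\end{equation}

Our first result (Theorems~\ref{thm:main} and~\ref{thm:eff}) holds for every such matrix for which $A/\sqrt m$ has the RIP. With high probability over $\tau$, the error of \eqref{eq:BP} is at most $\delta R$ under the following conditions, in which we omit $K^2$ and logarithmic factors.
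\begin{center}
\smallskip
\begin{tabular}{lll}
signals & order of the RIP & number of bits\\ \hline
one fixed $s$-sparse vector & $Cs$ & $m\gtrsim \delta^{-1}s$\\
all $s$-sparse vectors & $Cs$ & $m\gtrsim\min\{\delta^{-3}s,\ \delta^{-1}s^2\}$\\
all vectors with $\|x\|_1\le R\sqrt s$ & $C\delta^{-2}s$ & $m\gtrsim\delta^{-3}s$
\end{tabular}
\smallskip
\end{center}
The matrix may be deterministic and the sparsity is unrestricted. A second linear program handles noise and adversarial bit flips (Theorem~\ref{thm:noise}). To our knowledge, these are the first guarantees for memoryless one-bit Fourier measurements with $m$ nearly linear in $s$.

The exponent $3$ in the second line is unexpected, since Gaussian matrices need only $\delta^{-1}s$ bits to recover all sparse vectors. Our second result explains it. Consider the weighted $\ell_1/\ell_2$ constant
\begin{equation}\label{eq:rho}
\rho_s(A)=\min_{x,h}\ \frac1m\sum_{i=1}^m\frac{|\ip{a_i}{h}|}{1+|\ip{a_i}{x}|},
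\end{equation}
where $x$ and $h$ range over the $s$-sparse unit vectors. Suppose in addition that the rows of $A$ are orthogonal with norm $\sqrt N$, or merely well conditioned. Theorem~\ref{thm:opt} shows that the best uniform error, over all thresholds and all decoders, is
\[
R\min\Big\{\Big(\frac sm\Big)^{1/3},\ \frac{s}{\rho_s(A)\,m}\Big\},
\]
up to logarithmic factors and a constant factor in $s$. The density \eqref{eq:dither} attains this value for each such matrix. For partial Fourier and Hadamard matrices $\rho_s(A)$ is about $1/s$, and all three lines of the table are optimal (Corollary~\ref{cor:fourier}). We have not tried to optimize the logarithmic factors.

The upper bounds rest on a balance between scales. If the energy of $Ah$ sits on entries of size $t$, then only about $m/t^2$ rows carry information about $h$. On the other hand, the entropy of the measurement vectors at resolution $t$ is only about $s/t^2$, and the density \eqref{eq:dither} serves all $t$ at once. For the lower bound we construct, scale by scale, a sparse vector whose measurements stay away from all thresholds.

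\section{Related work}

{\bf Independent rows.} One-bit compressed sensing was introduced in \cite{BB}. For Gaussian matrices, the optimal uniform error on sparse vectors is $s/m$ up to logarithmic factors \cite{JLBB}, and binary iterative hard thresholding attains it \cite{MM}. Uniform dithering extends the theory to non-Gaussian independent rows \cite{DMtess,CY}. For effectively sparse vectors, the rate $(s/m)^{1/3}$ is obtained efficiently in \cite{JMPS,CY}.

{\bf Circulant matrices.} The paper \cite{DJR} needs $m\sim\delta^{-4}s\log(N/s\delta)$ random samples of a Gaussian convolution and a sparsity below $\sqrt N$. Dirksen and Mendelson \cite{DMcirc} use uniform dithering to remove the sparsity restriction. They obtain $m\sim\delta^{-2}s$, up to logarithmic factors, for randomly sampled subgaussian convolutions with noise and bit flips. Their proof needs a growth property of $Ax$ that Fourier matrices lack. Corollary~\ref{cor:fourier} shows that their uniform conclusion also fails for Fourier matrices.

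{\bf General RIP matrices and Fourier measurements.} Xu and Jacques \cite{XJ} treat all RIP matrices, but use a uniform quantizer with infinitely many levels. Their error is of order $(1+\Delta)\sqrt{s/m}$ for step size $\Delta$. For Fourier matrices, a bounded number of levels requires $\Delta\sim\sqrt s$, so that the bound is nontrivial only for $m\gtrsim s^2$. One-bit cosine measurements with uniform thresholds are studied in \cite{EYNS}. Noise-shaping quantizers work for bounded orthonormal systems \cite{HS}, but they are not memoryless.

{\bf Lower bounds.} Counting cells gives the lower bound $s/m$ for every matrix \cite{JLBB,CY}. Chen, Mazumdar and Yuan \cite{CMY} prove, up to a logarithm, the lower bound $(s/m)^{1/3}$ for \emph{effectively} sparse vectors and subgaussian matrices. Like them, we use spare degrees of freedom to neutralize the few measurements that lie close to their thresholds. Our bound concerns \emph{exactly} sparse vectors, deterministic matrices and arbitrary thresholds.

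{\bf Techniques.} The density \eqref{eq:dither} is the point density of the $\mu$-law compander \cite{Smith}. Thresholds on geometric scales also appear in one-bit mean estimation \cite{LS}. Consistent $\ell_1$-minimization is studied in \cite{PV,MJC,DJR}, and the unweighted version of our loss function in \cite{JLBB,JMPS}. Matching Maurey nets to the size of the Fourier coefficients is an idea from the proofs of the RIP in \cite{RV,Bou,HR}. Counting hyperplanes that separate two points with a margin is used in \cite{DMtess}.

\section{Notation}

The symbols $\lesssim$ and $\gtrsim$ hide absolute constants. In a hypothesis they mean that the inequality holds with a suitable absolute constant. We put $\sign(0)=1$ and $[t]_+=\max\{t,0\}$. Let $\Sigma_s$ be the set of $s$-sparse unit vectors in $\R^N$, and let $\sigma_s(x)_1$ be the $\ell_1$-error of the best $s$-term approximation of $x$. We write
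\begin{gather*}
\Sigma_s^{\eff}=\{h:\|h\|_1\le\sqrt s\|h\|_2\},\qquad D_s=\{h:\|h\|_1\le4\sqrt s,\ \|h\|_2\le1\},\\
X_{s,\delta}=\{x:\|x\|_2\le1,\ \sigma_s(x)_1\le\delta\sqrt s/2\}.
\end{gather*}
Note that $X_{s,\delta}\subset D_s$ for $\delta\le1$. For $U\subset\R^m$, let $\cN(U,\gamma)$ be the least number of $\ell_\infty$-balls of radius $\gamma$ that cover $U$.

Let $\|a\|_{[s]}$ be the Euclidean norm of the $s$ entries of $a$ that are largest in modulus (of all entries if $s\ge N$). Separating these entries from the others gives
\begin{equation}\label{eq:split}
a=a'+a'',\qquad\|a'\|_2=\|a\|_{[s]},\qquad\|a''\|_\infty\le\|a\|_{[s]}/\sqrt s,
\end{equation}
and therefore
\begin{equation}\label{eq:dual}
|\ip ah|\le\|a\|_{[s]}\big(\|h\|_2+\|h\|_1/\sqrt s\big).
\end{equation}
Throughout, $K,\kappa\ge1$ and $0<\delta,\eta\le1$. We collect the logarithmic factors in
\[
\Lambda=\log^2(2\kappa)\big(\log(2N)\log(2m)+\log(1/\eta)\big).
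\]

\section{Recovery via a one-bit lower isometry property}\label{sec:rec}

Our assumptions on the matrix are
\begin{equation}\label{eq:A}
\tfrac12\sqrt m\|h\|_2\le\|Ah\|_2\le2\sqrt m\|h\|_2\quad\text{for all }h\in\Sigma^{\eff}_{16s},\qquad\max_i\|a_i\|_{[s]}\le\kappa.
\end{equation}
The second condition holds with $\kappa=K\sqrt s$ if $|A_{ij}|\le K$. The first follows from the RIP, see Remark~\ref{rem:rip}. In this section and the next, $A$ is fixed and the $\tau_i$ are independent with density \eqref{eq:dither}.

\begin{theorem}\label{thm:main}
Let $A$ satisfy \eqref{eq:A}, and let $x^\#$ denote any solution of \eqref{eq:BP} with $y=q(x)$.
\begin{enumerate}
\item[(i)] If $m\gtrsim\delta^{-1}\kappa^2\Lambda$, then for each $x\in RX_{s,\delta}$ we have $\|x-x^\#\|_2\le\delta R$ with probability at least $1-\eta$.
\item[(ii)] If $m\gtrsim\min\{\delta^{-3},\delta^{-1}s\}\kappa^2\Lambda$, then with probability at least $1-\eta$ we have $\|x-x^\#\|_2\le\delta R$ for all $x\in RX_{s,\delta}$.
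\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:eff}
Let $s'=\lceil4s/\delta^2\rceil$ and $\kappa=K\sqrt{s'}$. Suppose that $|A_{ij}|\le K$ and that \eqref{eq:A} holds with $s'$ in place of $s$. If $m\gtrsim\delta^{-3}K^2s\Lambda$, then with probability at least $1-\eta$ we have $\|x-x^\#\|_2\le\delta R$ for all $x$ with $\|x\|_1\le R\sqrt s$ and $\|x\|_2\le R$.
\end{theorem}

With noise, \eqref{eq:BP} may be infeasible. We therefore introduce the weights $w_i=1/p(\tau_i)=2L(R+|\tau_i|)$ and the loss
\[
\Phi_y(z)=\frac1m\sum_{i=1}^mw_i\big[-y_i(\ip{a_i}{z}+\tau_i)\big]_+.
\]
The weights are chosen so that $\E\,\Phi_{q(x)}(z)=\|A(z-x)\|_2^2/2m$ whenever the entries of $Ax$ and $Az$ lie in the support of $p$. Set $c_0=2^{-13}$ and consider
\begin{equation}\label{eq:RBP}\tag{RBP}
\min_{z\in\R^N}\ \Phi_y(z)+\lambda\|z\|_1,\qquad\lambda=\frac{c_0\delta R}{4\sqrt s},
\end{equation}
which can again be written as a linear program.

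\begin{theorem}\label{thm:noise}
Let $b\lesssim\delta m/(\kappa^2L)$. Theorem~\ref{thm:main} remains true for the solutions of \eqref{eq:RBP}, simultaneously for all $y\in\{\pm1\}^m$ that differ from $q(x)$ in at most $b$ entries.

Moreover, let $\nu_1,\dots,\nu_m$ be independent, centered and independent of $\tau$, with $|\nu_i|\le5\kappa R$ and $\E\nu_i^2\le\sigma^2R^2$ for some $\sigma\le1$. If $m\gtrsim(\delta^{-1}+\sigma\delta^{-2})\kappa^2\Lambda$, then in case (i) the same holds with $\sign(Ax+\nu+\tau)$ in place of $q(x)$.
\end{theorem}

\begin{remark}\label{rem:rip}
Split a vector $h$ into blocks $h_0,h_1,\dots$ of $t$ entries each, in order of decreasing modulus. Then $\sum_{k\ge1}\|h_k\|_2\le\|h\|_1/\sqrt t$. Suppose that $A/\sqrt m$ has restricted isometry constant at most $1/2$ at order $t=1024s$. For unit vectors $h\in\Sigma^{\eff}_{16s}$ we get
\[
\sqrt{63/128}-\tfrac18\sqrt{3/2}\le\|Ah\|_2/\sqrt m\le\tfrac98\sqrt{3/2},
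\]
which implies the first condition in \eqref{eq:A}. The same splitting with $t=16s$, together with \eqref{eq:dual}, shows that \eqref{eq:A} implies
\begin{equation}\label{eq:D}
\|Ax\|_2\le4\sqrt m,\qquad\|Ax\|_\infty\le5\kappa\qquad\text{for all }x\in D_s.
\end{equation}
Some bound on the rows is needed: the matrix $\sqrt N\Id_N$ is a multiple of an isometry, but yields only one bit per coordinate.
\end{remark}

By scaling, \emph{we assume from now on that $R=1$}. We say that $(A,\tau)$ has the \emph{one-bit lower isometry property} $\LI(X,\delta)$ if
\[
\Phi_{q(x)}(x+h)\ge c_0\delta^2\qquad\text{for all }x\in X\text{ and all }h\in\Sigma^{\eff}_{16s}\text{ with }\|h\|_2=\delta.
\]

\begin{lemma}\label{lem:det}
Suppose that $\LI(X,\delta)$ holds for some $X\subset X_{s,\delta}$, and let $x\in X$. Then every solution of \eqref{eq:BP} with $y=q(x)$ lies within distance $\delta$ of $x$. The same is true for \eqref{eq:RBP} and any $y\in\{\pm1\}^m$ such that
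\begin{equation}\label{eq:xi}
\|A^*\xi\|_{[s]}\le c_0\delta m/20,\qquad\text{where }\xi_i=w_i(q(x)_i-y_i)/2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|x^\#-x\|_2>\delta$ and set $h=\delta(x^\#-x)/\|x^\#-x\|_2$. Write $\|h\|_1=\beta\delta\sqrt s$. If $S$ indexes the $s$ largest entries of $x$, then
\begin{equation}\label{eq:cone}
\|x+h\|_1-\|x\|_1\ge\|h\|_1-2\|h_S\|_1-2\sigma_s(x)_1\ge(\beta-3)\delta\sqrt s.
\end{equation}
For \eqref{eq:BP}, convexity gives $\|x+h\|_1\le\|x\|_1$ and $\Phi_{q(x)}(x+h)=0$. Hence $\beta\le3$, which contradicts $\LI(X,\delta)$.

For \eqref{eq:RBP}, the identities $[-y_it]_+=(|t|-y_it)/2$ and $\Phi_{q(x)}(x)=0$ yield
\[
\Phi_y(x+h)-\Phi_y(x)=\Phi_{q(x)}(x+h)+\tfrac1m\ip{A^*\xi}{h}.
\]
By convexity, the objective at $x+h$ is at most the objective at $x$. So \eqref{eq:dual}, \eqref{eq:xi} and \eqref{eq:cone} give
\[
0\le\Phi_{q(x)}(x+h)\le\frac{c_0\delta^2}{4}\Big(3-\beta+\frac{1+\beta}5\Big)=\frac{c_0\delta^2(4-\beta)}{5}.
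\]
Thus $\beta\le4$ and $\Phi_{q(x)}(x+h)<c_0\delta^2$, again a contradiction.
\end{proof}

\section{Proof of the one-bit lower isometry property}

We begin with two entropy estimates. The probabilistic tools that we use are stated in the appendix.

\begin{lemma}\label{lem:entropy}
Suppose that $\max_i\|a_i\|_{[s]}\le\kappa$, and let $Y$ be the set of $2s$-sparse vectors of norm at most one. For all $\gamma>0$,
\begin{align}
\log\cN(AD_s,\gamma)&\lesssim\gamma^{-2}\kappa^2\log(2N)\log(2m),\label{eq:ent1}\\
\log\cN(AY,\gamma)&\le2s\log N+2s\log(1+4\kappa/\gamma).\label{eq:ent2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:ent1} we may assume that $\gamma\le5\kappa$, since otherwise one ball suffices. Split each row as in \eqref{eq:split}, so that $A=A'+A''$. A standard Gaussian vector $g$ satisfies $\E\|A'g\|_\infty\lesssim\kappa\sqrt{\log(2m)}$. The dual Sudakov inequality gives $\log\cN(A'D_s,\gamma/2)\lesssim\gamma^{-2}\kappa^2\log(2m)$.

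The set $A''D_s$ lies in the convex hull of $2N$ vectors in $[-4\kappa,4\kappa]^m$. By Lemma~\ref{lem:maurey}, each of its points is within $\gamma/2$ of an average of $n=\lceil256\gamma^{-2}\kappa^2\log(2m)\rceil$ of these vectors. There are at most $(2N)^n$ such averages, and \eqref{eq:ent1} follows.

For \eqref{eq:ent2}, take a Euclidean $\gamma/(2\kappa)$-net of the unit ball on each support, and use that $\|Az\|_\infty\le2\kappa\|z\|_2$ for $2s$-sparse $z$.
\end{proof}

The next lemma treats a single scale. For $u,v\in\R^m$ put
\begin{gather*}
\phi_i(u,v)=w_i\big[-\sign(u_i+\tau_i)(u_i+v_i+\tau_i)\big]_+,\\
n_{\gamma,W}(u,v)=|\{i:\gamma/2<|v_i|\le\gamma,\ 1+|u_i|\le W\}|.
\end{gather*}
Note that $m\Phi_{q(x)}(x+h)=\sum_i\phi_i(Ax,Ah)$.

\begin{lemma}\label{lem:scale}
Let $U,V\subset[-5\kappa,5\kappa]^m$, $0<\gamma\le5\kappa$, $W\ge1$ and $t\ge0$. Set $H(\gamma)=\log\cN(U,\gamma/20)+\log\cN(V,\gamma/20)$. With probability at least $1-e^{-t}$, all $u\in U$ and $v\in V$ satisfy
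\[
\sum_{i:\ 0.4\gamma\le|v_i|\le1.1\gamma}\phi_i(u,v)\ge\frac{\gamma^2}{200}\,n_{\gamma,W}(u,v)-L\gamma(W+\gamma)(H(\gamma)+t).
\]
\end{lemma}

\begin{proof}
Fix minimal coverings of $U$ and $V$ of radius $\gamma/20$, and a pair of centers $u',v'$. Let
\[
S=\{i:0.45\gamma\le|v_i'|\le1.05\gamma,\ 1+|u_i'|\le W+\gamma/20\}.
\]
For $i\in S$ put $\varepsilon_i=\sign(v_i')$ and
\[
I_i=\{\theta\in\R:0.1\gamma\le\varepsilon_i(\theta-u_i')\le0.2\gamma\},\qquad Z_i=\frac\gamma{10}\,w_i1_{\{-\tau_i\in I_i\}}.
\]
The interval $I_i$ lies in the support of $p$, so $\E Z_i=\gamma^2/100$. Moreover, $0\le Z_i\le L\gamma(W+\gamma)$. We apply Lemma~\ref{lem:tail} and take a union bound over the $e^{H(\gamma)}$ pairs of centers. With probability at least $1-e^{-t}$, every pair satisfies
\[
\sum_{i\in S}Z_i\ge\frac{\gamma^2}{200}|S|-L\gamma(W+\gamma)(H(\gamma)+t).
\]

Now let $u,v$ be within $\gamma/20$ of $u',v'$. Then $|S|\ge n_{\gamma,W}(u,v)$, and $0.4\gamma\le\varepsilon_iv_i\le1.1\gamma$ for $i\in S$. If $-\tau_i\in I_i$, then $-0.25\gamma\le\varepsilon_i(u_i+\tau_i)\le-0.05\gamma$. In that case $\sign(u_i+\tau_i)=-\varepsilon_i$ and $\varepsilon_i(u_i+v_i+\tau_i)\ge0.15\gamma$. Hence $\phi_i(u,v)\ge Z_i$ for all $i\in S$.
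\end{proof}

\begin{theorem}\label{thm:LI}
Let $A$ satisfy \eqref{eq:A}. Let $X\subset D_s$ and $E\ge0$ be such that
\[
\gamma^2\log\cN(AX,\gamma/20)\le E\log(2N)\log(2m)\qquad\text{for }\delta/20\le\gamma\le5\kappa\delta.
\]
If $m\gtrsim(\delta^{-3}E+\delta^{-1}\kappa^2)\Lambda$, then $\LI(X,\delta)$ holds with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of numbers $2^{-j}5\kappa\delta$, $j\ge0$, that are at least $\delta/20$. Then $|\Gamma|\lesssim L$. For each $\gamma\in\Gamma$, apply Lemma~\ref{lem:scale} with
\[
U=AX,\qquad V=\delta AD_s,\qquad W=20\gamma/\delta,\qquad t=\log(|\Gamma|/\eta).
\]
All the conclusions hold simultaneously with probability at least $1-\eta$.

Let $u=Ax$ and $v=Ah$, where $x\in X$, $h\in\Sigma^{\eff}_{16s}$ and $\|h\|_2=\delta$. By \eqref{eq:D}, the indices with $|v_i|<\delta(1+|u_i|)/20$ contribute at most $\delta^2(5\sqrt m)^2/400=\delta^2m/16$ to $\|v\|_2^2$. Every other index is counted by $n_{\gamma,20\gamma/\delta}(u,v)$ for some $\gamma\in\Gamma$. Since $\|v\|_2^2\ge\delta^2m/4$, we obtain
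\[
\sum_{\gamma\in\Gamma}\gamma^2n_{\gamma,20\gamma/\delta}(u,v)\ge\delta^2m/8.
\]
Each index satisfies $0.4\gamma\le|v_i|\le1.1\gamma$ for at most two $\gamma\in\Gamma$. Summing over $\Gamma$ therefore gives
\[
2m\,\Phi_{q(x)}(x+h)\ge\frac{\delta^2m}{1600}-\frac{21L}{\delta}\sum_{\gamma\in\Gamma}\gamma^2(H(\gamma)+t).
\]
By \eqref{eq:ent1}, $\gamma^2H(\gamma)\lesssim(E+\delta^2\kappa^2)\log(2N)\log(2m)$. As $\kappa\le m$, we also have $\gamma^2t\lesssim\delta^2\kappa^2\log(2m/\eta)$. The subtracted term is thus $\lesssim\delta^{-1}(E+\delta^2\kappa^2)\Lambda$. By the assumption on $m$, it is at most $\delta^2m/3200$. Hence $\Phi_{q(x)}(x+h)\ge\delta^2/6400\ge c_0\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:eff}]
We combine Lemma~\ref{lem:det} with Theorem~\ref{thm:LI}. For (i), take $X=\{x\}$ and $E=0$.

For (ii), take $X=X_{s,\delta}$. By \eqref{eq:ent1} we may choose $E\lesssim\kappa^2$, which gives the first term in the minimum. For the second, remove the $2s$ largest entries of $x\in X$. The remainder has $\ell_1$-norm at most $\delta\sqrt s/2$ and $\ell_2$-norm at most $\sigma_s(x)_1/\sqrt s\le\delta/2$. So $X\subset Y+\delta D_s$. Since $\delta/20\le\gamma\le5\kappa\delta$ and $\kappa/\delta\le m$, the bounds \eqref{eq:ent1} and \eqref{eq:ent2} allow us to choose $E\lesssim\delta^2\kappa^2s$.

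For Theorem~\ref{thm:eff}, the set $X=\{x:\|x\|_1\le\sqrt s,\ \|x\|_2\le1\}$ lies in both $X_{s',\delta}$ and $D_s$. We work at sparsity $s'$. Applying \eqref{eq:ent1} at sparsity $s$, with row bound $K\sqrt s$, gives $E\lesssim K^2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
It remains to verify \eqref{eq:xi}. We have $w_i\lesssim L\kappa$. So flipping $b$ bits changes $\|A^*\xi\|_{[s]}$ by $\lesssim bL\kappa^2$, which is at most $c_0\delta m/40$ by the assumption on $b$. This proves the first statement.

Now fix $x$, and put $u=Ax$ and $y=\sign(u+\nu+\tau)$. Almost surely, $\xi_i=-w_i\sign(\nu_i)$ if $-\tau_i$ lies between $u_i$ and $u_i+\nu_i$, and $\xi_i=0$ otherwise. This interval lies in the support of $p$. Consequently $\E\xi_i=-\E\nu_i=0$ and
\[
\sum_i\E\xi_i^2\le2L\sum_i\E\big[|\nu_i|(1+|u_i|+|\nu_i|)\big]\le12L\sigma m.
\]
With the splitting \eqref{eq:split},
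\[
\|A^*\xi\|_{[s]}\le\Big\|\sum_i\xi_ia_i'\Big\|_2+\sqrt s\,\Big\|\sum_i\xi_ia_i''\Big\|_\infty.
\]
Apply Bernstein's inequality to the first sum and to each coordinate of the second. With probability at least $1-\eta/2$,
\[
\|A^*\xi\|_{[s]}\lesssim\kappa\sqrt{L\sigma m\log(2N/\eta)}+L\kappa^2\log(2N/\eta).
\]
By the assumption on $m$, this is at most $c_0\delta m/40$. Finally, use Theorem~\ref{thm:LI} with $\eta/2$ in place of $\eta$.
\end{proof}

\section{The optimal uniform error}

Define
\[
\Delta_s(A,\tau)=\sup\big\{\|x-x'\|_2:\ x,x'\text{ are $s$-sparse},\ \|x\|_2,\|x'\|_2\le1,\ q(x)=q(x')\big\}.
\]
Every decoder has worst-case error at least $\Delta_s(A,\tau)/2$ on the $s$-sparse vectors of the unit ball. A decoder that returns any consistent such vector has error at most $\Delta_s(A,\tau)$. In this section we disregard the cost of decoding.

\begin{theorem}\label{thm:opt}
Let $s\le m$ and $|A_{ij}|\le K$, and let \eqref{eq:A} hold with $\kappa=K\sqrt s$.
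\begin{enumerate}
\item[(i)] If $\tau$ is drawn from \eqref{eq:dither}, then with probability at least $1-\eta$,
\[
\Delta_s(A,\tau)\lesssim K^2L\Lambda\,\min\Big\{\Big(\frac sm\Big)^{1/3},\ \frac{s}{\rho_{2s}(A)\,m}\Big\}.
\]
\item[(ii)] If $AA^*\succeq\frac N4\Id_m$, then for every $\tau\in\R^m$,
\[
\Delta_{3s}(A,\tau)\gtrsim\big(K^2\log(2m)\big)^{-10}\min\Big\{\Big(\frac sm\Big)^{1/3},\ \frac{s}{\rho_{s}(A)\,m}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\alpha_s=\min_{h\in\Sigma_s}\|Ah\|_1/m$ be the lower $\ell_1/\ell_2$-RIP constant. By the Cauchy--Schwarz inequality and \eqref{eq:A}, $\alpha_s^2/6\le\rho_s\le\alpha_s$. Hence, for the matrices in (ii) and for $m/s$ larger than polylogarithmic, the uniform rate $s/m$ is attainable exactly when the $\ell_1/\ell_2$-RIP holds with polylogarithmic distortion. This is meant up to logarithmic factors and constant factors in $s$. The hypothesis in (ii) excludes repeated rows, with which one could simulate a multi-bit quantizer.
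\end{remark}

We will use that, for $t\le16s$,
\begin{equation}\label{eq:rholow}
\rho_t(A)\ge\frac1{8K^2t}.
\end{equation}
Indeed, for $x,h\in\Sigma_t$ we have $\|Ah\|_1\ge\|Ah\|_2^2/\|Ah\|_\infty\ge m/(4K\sqrt t)$ and $1+\|Ax\|_\infty\le2K\sqrt t$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
The bound by the first term follows from Theorem~\ref{thm:main}(ii). For the second, write $\rho=\rho_{2s}(A)$ and $\delta=C\kappa^2L\Lambda/(\rho m)$, where $C$ is a large constant. We may assume that $\delta\le1$.

Apply Lemma~\ref{lem:scale} with $U=AY$ and $V=\delta AY$, for all $\gamma=2^{-j}5\kappa\delta\ge\delta\rho/2$ and all $W=2^k\le12\kappa$, where $j,k\ge0$. By \eqref{eq:rholow} there are $\lesssim L^2$ such pairs. So we may take $t\lesssim\log(2m/\eta)$ and have all conclusions with probability at least $1-\eta$. Note that $\gamma\ge1/m$. Using \eqref{eq:ent2} for $\gamma\le1$ and \eqref{eq:ent1} for $\gamma>1$, we find that
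\[
(1+\gamma)(H(\gamma)+t)\lesssim\kappa^2\Lambda/L^2.
\]

Suppose that $\Delta_s(A,\tau)>\delta$. The level sets of $q$ are convex, so there are $x\in Y$ and $h\in\delta\Sigma_{2s}$ with $q(x)=q(x+h)$. For $u=Ax$ and $v=Ah$, all $\phi_i(u,v)$ vanish. The lemma then gives
\[
\frac\gamma W\,n_{\gamma,W}(u,v)\le200L(1+\gamma)(H(\gamma)+t).
\]
Discarding the indices with $|v_i|<\delta\rho/2$ in \eqref{eq:rho}, we conclude that
\[
\frac{\delta\rho m}2\le\sum_{\gamma,W}\frac{2\gamma}W\,n_{\gamma,W}(u,v)\lesssim\kappa^2L\Lambda.
\]
This is a contradiction if $C$ is large enough.
\end{proof}

Part (ii) follows from \eqref{eq:rholow} and the next proposition, applied to a minimizing pair in \eqref{eq:rho}. The proposition does not require the RIP.

\begin{proposition}\label{prop:lower}
Let $s\le m$, $|A_{ij}|\le K$ and $AA^*\succeq\frac N4\Id_m$. Put $J=\lceil C_0K^2\log(2m)\rceil$, where $C_0$ is a sufficiently large absolute constant. Let $x,h\in\Sigma_s$, $u=Ax$ and $v=Ah$. Suppose that $\rho\ge1/(8K^2s)$ and
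\[
\sum_i\frac{|v_i|}{1+|u_i|}\le\rho m,\qquad\|v\|_2^2\le Jm.
\]
Then for every $\tau\in\R^m$,
\[
\Delta_{3s}(A,\tau)\ge\delta:=J^{-10}\min\big\{(s/m)^{1/3},\ s/(\rho m)\big\}.
\]
\end{proposition}

\begin{proof}
If $s<2J$, then $\delta\le1/m$. The thresholds cut a coordinate segment of length $2$ into at most $m+1$ intervals, which proves the claim. So let $s\ge2J$.

We look for a sparse $z$ with $|(Az+\tau)_i|>\delta|v_i|$ for all $i$, because then $q(z)=q(z+\delta h)$. We start from a random point and push the offending measurements away from their thresholds, beginning with the largest $|v_i|$. Each push slightly disturbs the other measurements. A small Gaussian perturbation after each push prevents those from accumulating near their thresholds.

\smallskip
{\bf Step 1: Preparation.} Draw $k_1,\dots,k_J$ independently and uniformly from the column indices. Since $\|a_i\|_2^2\ge N/4$, Lemma~\ref{lem:tail} and a union bound give an outcome with $\sum_lA_{ik_l}^2\ge J/8-K^2\log(2m)\ge J/16$ for all $i$. Fix this outcome. Let $g=J^{-1/2}\sum_l\zeta_le_{k_l}$, where the $\zeta_l$ are independent standard Gaussians and the $e_k$ are the coordinate vectors. Then $\E\|g\|_2^2=1$, and each $\ip{a_i}{g}$ is Gaussian with standard deviation in $[1/4,K]$. Let $g_0,\dots,g_J$ be independent copies of $g$.

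For $i\le m$ and $1\le j\le J$, set
\[
\omega_i=\delta(|v_i|+1/m),\qquad r_j=2^{2-j}K\sqrt s\,\delta,\qquad\gamma_j=J^{-2}\min\{r_j,1\}.
\]
We say that $i$ has \emph{level} $j$ if $r_j/2<\omega_i\le r_j$. Since $r_J/2<\delta/m\le\omega_i\le r_1$, each $i$ has exactly one level.

\smallskip
{\bf Step 2: The construction.} Let $z_0=(\zeta x+\zeta'h+g_0)/100$, where $\zeta,\zeta'$ are further independent standard Gaussians. Given $z_{j-1}$, define
\[
B_j=\{i\text{ of level }j:\ |(Az_{j-1}+\tau)_i|\le2r_j\},\qquad Q_j=(1+r_j^2)|B_j|.
\]
Put $b_j=4r_j1_{B_j}\in\R^m$ if $Q_j\le sJ^{-9}$, and $b_j=0$ otherwise. In both cases
\[
\|b_j\|_2^2\le16\min\{r_j,1\}^2sJ^{-9}.
\]
The vector $f=A^*(AA^*)^{-1}b_j$ satisfies $Af=b_j$ and $\|f\|_1\le\sqrt N\|f\|_2\le2\|b_j\|_2$. Apply Lemma~\ref{lem:maurey} with $n=\lfloor s/2J\rfloor\ge s/4J$, noting that $n\le m\le N$. We obtain an $n$-sparse vector $f_j$, which we choose as a function of $B_j$, with
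\[
\|Af_j-b_j\|_\infty\lesssim K\sqrt{\log(2m)}\,J^{-4}\min\{r_j,1\},\qquad\|f_j\|_2\lesssim J^{-4}.
\]
For large $C_0$ this implies
\begin{equation}\label{eq:push}
\|Af_j-b_j\|_\infty\le\gamma_j/J,\qquad\|f_j\|_2\le J^{-2}.
\end{equation}
Set $z_j=z_{j-1}+f_j+\gamma_jg_j$, and finally $z=z_J$. Both $z$ and $z+\delta h$ have at most $2s+J+Jn\le3s$ nonzero entries.

\smallskip
{\bf Step 3: The sets $B_j$ are small.} The density of $(Az_0)_i$ is $\lesssim(1+|u_i|+|v_i|)^{-1}$. Let $i$ have level $j$ and let $l<j$. Then $(b_l)_i=0$, so $|(Af_l)_i|\le\gamma_l/J$. The Gaussian variable $\gamma_l\ip{a_i}{g_l}$ is independent of $(z_{l-1},f_l)$ and has standard deviation at least $\gamma_l/4$. By Lemma~\ref{lem:density}, step $l$ increases the bound on the density by a factor of at most $1+4/J$. All steps together increase it by a factor of at most $e^4$. Therefore
\[
\bP(i\in B_j)\lesssim\frac{\omega_i}{1+|u_i|+|v_i|},
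\]
and hence
\[
\E\sum_jQ_j\lesssim\sum_i\frac{\omega_i+\omega_i^3}{1+|u_i|+|v_i|}\le\delta\rho m+\delta+\delta^3\sum_i(1+|v_i|)^2\lesssim sJ^{-10}.
\]

\smallskip
{\bf Step 4: Conclusion.} For large $C_0$, each of the following events has probability at least $9/10$:
\[
\sum_jQ_j\le sJ^{-9},\qquad\|z_0\|_2+\sum_{j\ge1}\gamma_j\|g_j\|_2\le\frac25,\qquad\max_{i,j}|\ip{a_i}{g_j}|\le J.
\]
For the first two this is Markov's inequality, since the second quantity has expectation at most $3/100+1/J$. For the third it is the Gaussian tail bound and a union bound. Fix an outcome in all three events. By \eqref{eq:push}, $\|z\|_2\le1/2$, so $z$ and $z+\delta h$ lie in the unit ball.

Let $i$ have level $j$. Since $b_j=4r_j1_{B_j}$, we have $|(Az_{j-1}+\tau+b_j)_i|\ge2r_j$. Moreover, $(b_l)_i=0$ for $l>j$. Thus
\[
|(Az+\tau)_i|\ge2r_j-\sum_{l\ge j}\gamma_l(J+1/J)\ge2r_j-4r_j/J>\delta|v_i|.
\]
Hence $q(z)=q(z+\delta h)$.
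\end{proof}

\section{Applications to structured matrices}

We first combine Theorem~\ref{thm:main} with a known RIP estimate. Let $\psi_1,\dots,\psi_N$ be real functions that are bounded by $K$ and orthonormal with respect to a probability measure. Let $A_{ij}=\psi_j(t_i)$, where $t_1,\dots,t_m$ are independent samples from this measure.

\begin{corollary}\label{cor:bos}
Let $2\le m\le N$, and draw $\tau$ from \eqref{eq:dither} with $\kappa=K\sqrt s$. If
\[
m\gtrsim\min\{\delta^{-3},\delta^{-1}s\}K^2s\log^4N,
\]
then with probability at least $1-N^{-1}-N^{-\log^3N}$ the program \eqref{eq:BP} recovers all $x\in X_{s,\delta}$ to accuracy $\delta$. For a fixed $x$, the condition $m\gtrsim\delta^{-1}K^2s\log^4N$ suffices.
\end{corollary}

\begin{proof}
By \cite[Theorem 12.31]{FR}, if $m\gtrsim K^2t\log^4N$, then the restricted isometry constant of $A/\sqrt m$ of order $t$ is at most $1/2$ with probability at least $1-N^{-\log^3N}$. Apply Remark~\ref{rem:rip} and Theorem~\ref{thm:main} with $\eta=1/N$, for which $\Lambda\lesssim\log^4N$.
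\end{proof}

In the same way, our theorems apply to random subsets of the rows of a bounded orthogonal matrix \cite{RV}. They also apply to partial Rademacher circulant matrices with any sampling set and to random Gabor systems \cite{KMR}. In the complex case, one quantizes real and imaginary parts separately and identifies $\mathbb C^N$ with $\R^{2N}$.

We now turn to optimality. The \emph{real Fourier matrix} has columns indexed by $k\in\Z_N$. Its rows are $\sqrt2\cos(2\pi jk/N)$ and $\sqrt2\sin(2\pi jk/N)$ for $0<j<N/2$, together with $\cos(2\pi jk/N)$ for $j=0$ and, if $N$ is even, for $j=N/2$. If $N$ is a power of two, $H_N$ denotes the Walsh--Hadamard matrix with entries $\pm1$. In both cases we write $e_0$ for the first coordinate vector.

\begin{corollary}\label{cor:fourier}
Let $A$ consist of any $m$ distinct rows of the real Fourier matrix or of $H_N$, and let $3\le s\le m$.
\begin{enumerate}
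\item[(i)] For every distribution of $\tau$ and every decoder, some fixed $s$-sparse vector in the unit ball has error at least $s/(4em)$ with probability at least $1/2$.
\item[(ii)] For every $\tau$, we have $\Delta_s(A,\tau)\gtrsim\log^{-11}(2m)\min\{(s/m)^{1/3},\ s^2/m\}$.
\item[(iii)] For every $\tau$, the set $\{x:\|x\|_1\le\sqrt s,\ \|x\|_2\le1\}$ contains two vectors at distance $(s/m)^{1/3}/16$ that produce the same bits.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) This is the usual counting argument. Any $n$ hyperplanes cut $\R^d$ into at most $(e(1+n/d))^d$ regions. So if $x$ is uniform in the unit ball of $\R^s$, the error is at most $\delta$ with probability at most $(2em\delta/s)^s$. Now apply Fubini's theorem.

(ii) We have $AA^*=N\Id_m$ and may take $K=\sqrt2$. We claim that for every $1\le s\le m$ there is an $h\in\Sigma_s$ with
\begin{equation}\label{eq:comb}
\sum_i\min\{|(Ah)_i|,1\}\lesssim\frac{m\log(2m)}s,\qquad\|Ah\|_2^2\lesssim m\log(2m).
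\end{equation}
The assertion then follows from Proposition~\ref{prop:lower} with $x=h$, at sparsity $\lfloor s/3\rfloor$.

In the Hadamard case, let $M\in(s/2,s]$ be a power of two. The rows of $H_N=H_M\otimes H_{N/M}$ form $M$ blocks, one for each row $r$ of $H_M$. Some block contains at most $m/M$ rows of $A$. For the corresponding $h=M^{-1/2}r\otimes e_0$, the vector $Ah$ equals $\sqrt M$ on this block and vanishes elsewhere. This gives \eqref{eq:comb}.

In the Fourier case, let $n=\lceil\log_2(2m)\rceil$ and $M=\max\{1,\lfloor s/2n\rfloor\}$. Let $f$ be the convolution of $n$ copies of the uniform distribution on $\{0,\dots,M-1\}\subset\Z_N$ and $n$ copies of its reflection. It is a probability vector with at most $2n(M-1)+1\le s$ nonzero entries, so $\|f\|_2^2\ge1/(2nM)$. Its Fourier transform
\[
\hat f(j)=\Big|\frac{\sin(\pi Mj/N)}{M\sin(\pi j/N)}\Big|^{2n}
\]
takes values in $[0,1]$. It is at most $4^{-n}$ if the cyclic distance from $j$ to $0$ exceeds $N/M$.

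Let $S$ be the set of rows of $A$ whose frequency is within $N/M$ of $j_0$ or $-j_0$. By averaging, there is a $j_0\in\Z_N$ with $|S|\le6m/M$. The vector $(f_k\cos(2\pi j_0k/N))_k$ has Fourier transform $(\hat f(j-j_0)+\hat f(j+j_0))/2$. By Parseval's identity and $\hat f\ge0$, its norm is at least $\|f\|_2/2$. Let $h$ be its normalization. Then $|(Ah)_i|\le4\sqrt{nM}$ for $i\in S$, and $|(Ah)_i|\le4^{1-n}\sqrt{nM}\le2/m$ for $i\notin S$. Since $M\ge s/4n$, this proves \eqref{eq:comb}.

(iii) Let $\delta=(s/m)^{1/3}/16$ and $a=Ae_0\in\{0,1,\sqrt2\}^m$. By averaging, there is a $t\in[0,1/4]$ for which $B=\{i:a_i\ne0,\ |ta_i+\tau_i|\le2\delta\}$ has at most $16\delta m$ elements. The vector $f=4\delta A^*1_B/N$ satisfies $Af=4\delta1_B$ and $\|f\|_1\le\sqrt N\|f\|_2\le\sqrt s/4$. For $z=te_0+f$ we have $|(Az+\tau)_i|\ge2\delta$ whenever $a_i\ne0$. So $z$ and $z+\delta e_0$ have the required properties.
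\end{proof}

Our last result shows that thresholds are needed at every scale, which explains the shape of the density \eqref{eq:dither}.

\begin{proposition}\label{prop:scales}
Let $A$ consist of $m$ rows of $H_N$, and let $s\le N$. Suppose that $\Delta_s(A,\tau)\le\delta\lesssim1/\sqrt{\log(2m)}$. Then for every power of two $M\le s$,
\[
|\{i:\sqrt M/4\le|\tau_i|\le3\sqrt M/4\}|\gtrsim\frac{s}{\delta\sqrt{\log(2m)}}.
\]
\end{proposition}

\begin{proof}
Let $n$ be the cardinality on the left. Choose a row $r$ of $H_M$ whose block contains at most $n/M$ of these indices. Let $d=\lfloor s/M\rfloor$ and $\theta=(32\log(4m))^{-1/2}$. Consider the $s$-sparse vectors $x=M^{-1/2}r\otimes(e_0/2+z)$, where $z$ lies in the ball of radius $\theta$ in the first $d$ coordinates.

If $z$ is uniform in this ball, then $\bP(|\ip\varepsilon z|>1/4)\le2e^{-1/(32\theta^2)}=1/(2m)$ for each $\varepsilon\in\{\pm1\}^d$. So on at least half of the ball, the entries of $Ax$ lie in $[\sqrt M/4,3\sqrt M/4]$ on the chosen block and vanish elsewhere. At most $n/M$ bits vary on this set, and each level set of $q$ in it has diameter at most $\delta$. Comparing volumes gives
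\[
\Big(e\Big(1+\frac n{Md}\Big)\Big)^d\delta^d\ge\frac{\theta^d}2.
\]
For $\delta\le\theta/(4e)$, it follows that $n\ge Md\,\theta/(4e\delta)\ge s\theta/(8e\delta)$.
\end{proof}

In particular, let the $\tau_i$ be centered Gaussian or uniform variables with standard deviation $\beta$. Suppose that $\Delta_s(A,\tau)\le\delta$ with probability at least $1/2$, for $\delta$ as in the proposition. The case $M=1$ forces $m/\beta\gtrsim s/(\delta\sqrt{\log(2m)})$. The case $M>s/2$ forces $\beta\sqrt{\log(2m)}\gtrsim\sqrt s$. Hence $m\gtrsim s^{3/2}/(\delta\log(2m))$, whatever the value of $\beta$.

\appendix
\section{Probabilistic tools}

We use two standard inequalities. The \emph{dual Sudakov inequality} \cite[Section 3.3]{LT} implies that the image $U$ of the Euclidean unit ball under a matrix $B$ satisfies
\[
\log\cN(U,\gamma)\lesssim\gamma^{-2}(\E\|Bg\|_\infty)^2,
\]
where $g$ is a standard Gaussian vector. \emph{Bernstein's inequality} \cite{Pin} concerns independent centered vectors $Z_i$ in a Euclidean space with $\|Z_i\|_2\le M$ and $\sum_i\E\|Z_i\|_2^2\le V$. It states that $\|\sum_iZ_i\|_2\lesssim\sqrt{Vt}+Mt$ with probability at least $1-2e^{-t}$.

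\begin{lemma}\label{lem:tail}
If $Z_1,\dots,Z_n$ are independent with values in $[0,M]$, then $\sum_iZ_i\ge\frac12\sum_i\E Z_i-Mt$ with probability at least $1-e^{-t}$.
\end{lemma}

\begin{proof}
Since $e^{-z}\le1-z/2$ on $[0,1]$, we have $\E e^{-Z_i/M}\le e^{-\E Z_i/2M}$. Multiply these bounds and apply Markov's inequality.
\end{proof}

\begin{lemma}[Maurey]\label{lem:maurey}
Every point in the convex hull of a set $G\subset[-M,M]^m$ is within $\ell_\infty$-distance $2M\sqrt{\log(2m)/n}$ of an average of $n$ points of $G$. Moreover, if $|A_{ij}|\le K$ and $f\in\R^N$, then there is an $n$-sparse $f'$ with
\[
\|A(f-f')\|_\infty\le2K\|f\|_1\sqrt{\log(2m)/n},\qquad\|f-f'\|_2\le2\|f\|_1/\sqrt n.
\]
\end{lemma}

\begin{proof}
Average $n$ independent samples from a distribution on $G$ whose mean is the given point. By Hoeffding's inequality and a union bound, the $\ell_\infty$-estimate fails with probability at most $1/(2m)$. For the second statement, let $f'$ be the average of $n$ independent vectors that equal $\|f\|_1\sign(f_k)e_k$ with probability $|f_k|/\|f\|_1$. The first estimate again fails with probability at most $1/(2m)$. Since $\E\|f-f'\|_2^2\le\|f\|_1^2/n$, the second fails with probability at most $1/4$.
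\end{proof}

\begin{lemma}\label{lem:density}
Let $Z$ have a density bounded by $M$, and let $Z'$ be any random variable with $|Z'|\le d$. Let $G$ be centered Gaussian with standard deviation $\sigma$, independent of $(Z,Z')$. Then $Z+Z'+G$ has a density bounded by $M(1+d/\sigma)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $G$ and put $\bar\varphi(t)=\sup_{|a|\le d}\varphi(t-a)$. The density of the sum at $t$ is
\[
\E\varphi(t-Z-Z')\le\E\bar\varphi(t-Z)\le M\int\bar\varphi=M\Big(1+\frac{2d}{\sigma\sqrt{2\pi}}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} P. Boufounos and R. Baraniuk, 1-bit compressive sensing, \emph{Proc. CISS}, 2008.
\bibitem{Bou} J. Bourgain, An improved estimate in the restricted isometry problem, in \emph{Geometric Aspects of Functional Analysis}, Springer, 2014.
\bibitem{CMY} J. Chen, A. Mazumdar and M. Yuan, Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals, arXiv:2607.06750.
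\bibitem{CY} J. Chen and M. Yuan, Optimal quantized compressed sensing via projected gradient descent, arXiv:2407.04951.
\bibitem{DJR} S. Dirksen, H. C. Jung and H. Rauhut, One-bit compressed sensing with partial Gaussian circulant matrices, \emph{Inf. Inference} 9 (2020).
\bibitem{DMtess} S. Dirksen and S. Mendelson, Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing, \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{DMcirc} S. Dirksen and S. Mendelson, Robust one-bit compressed sensing with partial circulant matrices, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{EYNS} A. Eamaz, F. Yeganegi, D. Needell and M. Soltanalian, Harnessing the power of sample abundance: theoretical guarantees and algorithms for accelerated one-bit sensing, arXiv:2308.00695.
\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.
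\bibitem{HR} I. Haviv and O. Regev, The restricted isometry property of subsampled Fourier matrices, arXiv:1507.01768.
\bibitem{HS} T. Huynh and R. Saab, Fast binary embeddings, and quantized compressed sensing with structured matrices, arXiv:1801.08639.
\bibitem{JLBB} L. Jacques, J. Laska, P. Boufounos and R. Baraniuk, Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors, \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{JMPS} H. C. Jung, J. Maly, L. Palzer and A. Stollenwerk, Quantized compressed sensing by rectified linear units, \emph{IEEE Trans. Inform. Theory} 67 (2021).
\bibitem{KMR} F. Krahmer, S. Mendelson and H. Rauhut, Suprema of chaos processes and the restricted isometry property, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{LS} I. Lau and J. Scarlett, Order-optimal sequential 1-bit mean estimation in general tail regimes, arXiv:2604.07796.
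\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{MM} N. Matsumoto and A. Mazumdar, Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing, \emph{J. ACM} 71 (2024).
\bibitem{MJC} A. Moshtaghpour, L. Jacques, V. Cambareri, K. Degraux and C. De Vleeschouwer, Consistent basis pursuit for signal and matrix estimates in quantized compressed sensing, \emph{IEEE Signal Process. Lett.} 23 (2016).
\bibitem{Pin} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994).
\bibitem{PV} Y. Plan and R. Vershynin, One-bit compressed sensing by linear programming, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{RV} M. Rudelson and R. Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, \emph{Comm. Pure Appl. Math.} 61 (2008).
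\bibitem{Smith} B. Smith, Instantaneous companding of quantized signals, \emph{Bell System Tech. J.} 36 (1957).
\bibitem{XJ} C. Xu and L. Jacques, Quantized compressive sensing with RIP matrices: the benefit of dithering, arXiv:1801.05870.
\end{thebibliography}

\end{document}
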